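\documentclass{amsart}
\usepackage{amsmath,amsthm,amsfonts,amssymb}
\usepackage{enumerate}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]
\numberwithin{equation}{section}

\def\a{{\alpha}}
\def\b{{\beta}}
\def\g{{\gamma}}
\def\k{{\kappa}}
\def\l{{\lambda}}
\def\s{{\sigma}}
\def\ve{{\varepsilon}}
\def\one{{\mathbf 1}}
\def\la{{\langle}}
\def\ra{{\rangle}}
\def\CG{{\mathcal G}}
\def\CI{{\mathcal I}}
\def\CL{{\mathcal L}}
\def\CP{{\mathcal P}}
\def\CV{{\mathcal V}}
\def\NN{{\mathbb N}}
\def\RR{{\mathbb R}}
\def\ZZ{{\mathbb Z}}

\begin{document}

\title[Sobolev orthogonal polynomials on a simplex]
{Sobolev orthogonal polynomials on a simplex: all real parameters and the least order}
\author{Claude}
\date{Autonomous unpublished manuscript}

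\begin{abstract}
The Jacobi polynomials on the simplex are eigenfunctions of a second order operator $L_\g$.
Akta\c{s} and Xu proved that, when all $\g_i\ge -1$, this operator has a basis of polynomial
eigenfunctions that are orthogonal in a Sobolev inner product. We determine all
$\g\in\RR^{d+1}$ for which $L_\g$ has a basis of polynomial eigenfunctions, and for every such
$\g$ we give a Sobolev inner product that makes them orthogonal. Its order is the least possible
among elliptic inner products. Without ellipticity, we find the least order for all parameters
on the triangle, and in every dimension if at most two parameters are non-integers below $-1$.
When $k$ parameters equal $-1$ and the others are larger, the least order is $\lceil k/2\rceil$.
\end{abstract}

\maketitle

\section{Introduction}

We study the differential equation of the classical orthogonal polynomials on the simplex
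with no restriction on its real parameters. Put $x_{d+1}:=1-x_1-\cdots-x_d$ and
$$
 T^d:=\{x\in\RR^d: x_1\ge0,\ldots,x_{d+1}\ge 0\},\qquad
 W_\g(x):=x_1^{\g_1}\cdots x_{d+1}^{\g_{d+1}} .
$$
For a vector $v$, the symbol $|v|$ always means the sum of its entries. Let $\Pi^d$ be the space
of real polynomials in $d$ variables and $\Pi_n^d$ its subspace of degree at most $n$. Define
$$
 L_\g:=\sum_{i=1}^d x_i(1-x_i)\partial_i^2-2\sum_{1\le i<j\le d}x_ix_j\partial_i\partial_j
   +\sum_{i=1}^d\bigl(\g_i+1-(|\g|+d+1)x_i\bigr)\partial_i .
$$
If all $\g_i>-1$, the orthogonal polynomials of degree $n$ for $W_\g$ satisfy (see \cite{DX})
\begin{equation}\label{eq:pde}
   L_\g P=-n(n+|\g|+d)P .
\end{equation}

Akta\c{s} and Xu \cite{AX} treated the boundary of this range, where $k\ge1$ of the parameters equal
$-1$ and the others exceed $-1$. They found a full set of polynomial solutions of \eqref{eq:pde}
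and an inner product, with derivatives of order up to $\max\{1,k-1\}$, in which these solutions
are the orthogonal polynomials. Their theorem raises three questions. For which $\g\in\RR^{d+1}$
does \eqref{eq:pde} have a full set of polynomial solutions? For which of these $\g$ are the
solutions orthogonal in a positive definite Sobolev inner product? How many derivatives does such
an inner product need?

We answer the first two questions completely. A full set of solutions exists exactly when
$|\g|+d$ is not a negative integer or $\g$ belongs to a short list, and then a Sobolev inner
product always exists. For the third question, let $m_i:=\max\{0,\lfloor-\g_i\rfloor\}$. The least
order of an elliptic inner product is $|m|-\min_i m_i$, for every such $\g$. Inner products that are
not elliptic can have smaller order. We compute their least order when $d\le2$, and for all $d$ when
at most two parameters are non-integers below $-1$. In the range of \cite{AX} it is
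$\lceil k/2\rceil$, which is smaller than the order used there as soon as $k\ge4$. In the
remaining cases we determine the least non-elliptic order only up to a factor of two.

Much is known for $d=1$. Sobolev orthogonality of the Jacobi polynomials with negative integer
parameters was established in \cite{KL,APPR,AMR}, and it is derived from Pearson equations in
\cite{GM}. For the Laguerre polynomials with an arbitrary real parameter, a positive definite
inner product with mixed derivative terms was given in \cite{PP}; ours also have such terms. We
refer to \cite{MX} for a survey. In two variables, the case of distinct eigenvalues goes back to
Krall and Sheffer \cite{KS}, and first order Sobolev forms related to second order equations
appear in \cite{LL,BDFP}. The closest work after \cite{AX} is that of Xu \cite{X}. For use in
approximation theory, he constructed Sobolev inner products on the triangle for the parameters
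$(\a,\b,-1)$, $(-1,-1,\a)$, $(-2,\a,\b)$, $(-1,-1,-1)$, $(-2,-1,-1)$ and $(-2,-2,-2)$. The last
three triples turn out to be exactly the exceptional ones in our classification for $d=2$. On the
unit ball, Pi\~nar and Xu \cite{PX} showed that negative integer parameters can destroy the
completeness of the polynomial eigenfunctions. We know of no earlier result on the simplex for
general real parameters, and of no earlier lower bound for the order in several variables.

Section 2 collects what we need about the operator and about the analytic continuation of the
weight. Section 3 states the results, first on the triangle and then on $T^d$. Section 4 contains
the lemmas and the proofs.

\section{The operator and its functionals on the simplex}

Let $\ZZ_{d+1}:=\{1,\ldots,d+1\}$ and let $e_1,\ldots,e_{d+1}$ be the standard basis of $\RR^{d+1}$.
For $S\subset\ZZ_{d+1}$ put $\one_S:=\sum_{i\in S}e_i$ and $v_S:=\sum_{i\in S}v_i$, and let
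$\one:=(1,\ldots,1)$. Inequalities between vectors, the maximum $v\vee v'$ and the positive part $v_+$
are taken entrywise. It is convenient to shift the parameters:
$$
   a:=\g+\one,\qquad \CL_a:=L_\g .
$$

\subsection{Derivatives along the edges}
For $i\ne j$ in $\ZZ_{d+1}$, let $\partial_{ij}$ be the constant vector field with
$\partial_{ij}x_l=\delta_{il}-\delta_{jl}$ for all $l\in\ZZ_{d+1}$. Thus $\partial_{i,d+1}=\partial_i$
and $\partial_{jl}=\partial_{ji}+\partial_{il}$. With $\Theta:=\sum_{i=1}^dx_i\partial_i$ and
$D_a:=\sum_{i=1}^d(x_i\partial_i^2+a_i\partial_i)$, we have
\begin{equation}\label{eq:L}
 \CL_a=\sum_{1\le i<j\le d+1}\bigl(x_ix_j\partial_{ij}^2+(a_ix_j-a_jx_i)\partial_{ij}\bigr)
   =D_a-\Theta(\Theta+|a|-1).
\end{equation}
The first expression shows that we may permute $x_1,\ldots,x_{d+1}$ together with
$a_1,\ldots,a_{d+1}$.

A \emph{graph} $G$ is a finite multiset of pairs $\{i,j\}\subset\ZZ_{d+1}$, $i<j$, called edges. We write
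$|G|$ for the number of edges, $G+H$ for the union with multiplicities, and
$$
  \partial^G:=\prod_{\{i,j\}\in G}\partial_{ij},\qquad \nu(G):=\sum_{\{i,j\}\in G}(e_i+e_j).
$$

\begin{lem}\label{lem:basic}
Let $a\in\RR^{d+1}$.
\begin{enumerate}[$(i)$]
\item $\partial^G\CL_a=\bigl(\CL_{a+\nu(G)}-|G|(|G|+|a|-1)\bigr)\partial^G$ for every graph $G$.
\item Let $S_1,\ldots,S_{n+1}$ be a partition of $\ZZ_{d+1}$ into nonempty sets, $n\ge1$, and put
$y_j=x_{S_j}$ and $b_j=a_{S_j}$. Then $\CL_a[f(y)]=(\CL_bf)(y)$ for $f\in\Pi^n$.
\end{enumerate}
\end{lem}

\begin{proof}
Since $\partial_iD_a=D_{a+e_i}\partial_i$ and $\partial_i\Theta=(\Theta+1)\partial_i$, the second
expression in \eqref{eq:L} gives (i) for the single edge $\{i,d+1\}$. Permutation and iteration give
the general case. For (ii), use the first expression: edges inside a block contribute nothing, and
the edges between two blocks add up to the corresponding term of $\CL_b$.
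\end{proof}

We call a symmetric bilinear form $B$ on $\Pi^d$ \emph{invariant} (for $\CL_a$) if
$B(\CL_af,g)=B(f,\CL_ag)$ for all $f,g$. For an inner product, let $\CV_n^d$ be the orthogonal
complement of $\Pi_{n-1}^d$ in $\Pi_n^d$. \emph{An inner product is invariant if and only if
\eqref{eq:pde} holds for all $P\in\CV_n^d$ and all $n$.} Indeed, by \eqref{eq:L}, the polynomial
$\CL_aP+n(n+|a|-1)P$ lies in $\Pi_{n-1}^d$, and invariance makes it orthogonal to $\Pi_{n-1}^d$.
The converse holds because $\Pi^d$ is the orthogonal sum of the $\CV_n^d$.

\subsection{Admissible parameters}
\begin{defn}
The vector $a$ is \emph{regular} if $|a|\notin-\NN_0$. It is \emph{exceptional} if $a=-p$ with
$p\in\NN_0^{d+1}$ and $p_i\ge\lfloor|p|/2\rfloor$ for all $i$. In either case we call $a$, and also
$\g=a-\one$, \emph{admissible}.
\end{defn}

For $d=1$ the exceptional condition says that $p_1$ and $p_2$ differ by at most one. For $d\ge2$ it
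implies $|p|\ge(d+1)\lfloor|p|/2\rfloor$, and it holds exactly when $|p|\le1$, or $d=2$ and $p=(1,1,1)$.

If $a$ is admissible, then so is $a+\nu(G)$ for every graph $G$. It is enough to check one edge.
If $a$ is regular or $|a|\ge-1$, the new vector is regular. Otherwise all $p_i\ge1$, each $p_i$
decreases by at most one, and $\lfloor|p|/2\rfloor$ decreases by one.

For real $z$, let $m(z)$ be the least $n\in\NN_0$ with $z+n>0$, and let $p(z)$ be the least
$n\in\NN_0$ with $z+n\ge0$. Put $m_i:=m(a_i)=\max\{0,\lfloor-\g_i\rfloor\}$, $p_i:=p(a_i)$ and
$$
  I:=\{i:\g_i\in\{-1,-2,\ldots\}\},\qquad U:=\{i:\g_i<-1,\ \g_i\notin\ZZ\}.
$$
Then $m=p+\one_I$. For $q\in\NN_0^{d+1}$ we write
$$
   \rho(q):=|q|-\min_iq_i=\max_{t\in\ZZ_{d+1}}\,(|q|-q_t).
$$

\subsection{Dirichlet functionals}
Let $(a)_\k:=\prod_i(a_i)_{\k_i}$ be the product of Pochhammer symbols. For regular $a$ define a linear
functional on $\Pi^d$ by
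\begin{equation}\label{eq:u}
   u_a(x^\k):=\frac{(a)_\k}{(|a|)_{|\k|}},\qquad \k\in\NN_0^d .
\end{equation}
If all $a_i>0$, this is the normalized integral against $W_\g$. For fixed $h$, the value $u_a(h)$ is
rational in $a$ and finite at every regular $a$, so identities extend from positive $a$ to regular
$a$. In particular, \eqref{eq:u} holds for $\k\in\NN_0^{d+1}$. For a proper subset $E$ of $\ZZ_{d+1}$, let
$$
   T_E:=\{x\in T^d:x_i=0\text{ for }i\in E\}.
$$
If $a_i=0$ for $i\in E$ and $a_i>0$ for $i\notin E$, then $u_a$ is the probability measure on the face
$T_E$ with density proportional to $\prod_{i\notin E}x_i^{\g_i}$, as its moments show. In that case
\begin{equation}\label{eq:shift}
  u_{a+\k}(h)=C\,u_a(x^\k h),\quad C>0,\qquad\text{if $\k\in\NN_0^{d+1}$ vanishes on $E$.}
\end{equation}

For exceptional $a=-p$ we define $u_a:=\lim_{\ve\to0}u_{a+\ve e_{d+1}}$. The numerator in
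\eqref{eq:u} vanishes unless $\k\le(p_1,\ldots,p_d)$, and for such $\k$ the limit of the denominator is
not zero. So the limit exists and
\begin{equation}\label{eq:uexc}
   u_a(h)=\sum_{\k\le(p_1,\ldots,p_d)}\frac{(a)_\k}{(|a|)_{|\k|}\,\k!}\,\partial^\k h(0).
\end{equation}

\begin{lem}\label{lem:u}
If $a$ is admissible, the form $u_{a+\nu(G)}(\partial^Gf\,\partial^Gg)$ is invariant for $\CL_a$, for
every graph $G$. If $a$ is regular and $i\in\ZZ_{d+1}$, then
\begin{equation}\label{eq:rec}
  u_a(h)=u_{a+e_i}(h)-\sum_{j\ne i}\frac{a_j}{|a|(|a|+1)}\,u_{a+e_i+e_j}(\partial_{ij}h).
\end{equation}
\end{lem}

\begin{proof}
The identity $u_b(g\,\CL_bf)=u_b(f\,\CL_bg)$ is classical for positive $b$. It extends to regular $b$,
and then to exceptional $b$ by taking the limit. Now apply Lemma \ref{lem:basic}(i). For positive $a$,
the $j$-th summand in \eqref{eq:rec} equals $a_i^{-1}u_a(x_ix_j\partial_{ij}h)$, which is
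$a_i^{-1}u_a((a_jx_i-a_ix_j)h)$ after integration by parts. The sum over $j$ is
$a_i^{-1}u_a((|a|x_i-a_i)h)=u_{a+e_i}(h)-u_a(h)$.
\end{proof}

For positive parameters, forms of this type are used in \cite{BDFP,AX}. Relations such as
\eqref{eq:rec}, and their use for continuation in the parameters, belong to Carlson's theory of
Dirichlet averages \cite{C}.

\subsection{Sobolev inner products}
\begin{defn}\label{def:sob}
A \emph{Sobolev form of order at most $r$} is a bilinear form
$$
   B(f,g)=\sum_{|\a|,|\b|\le r}\int_{T^d}\partial^\a f\,\partial^\b g\,d\mu_{\a\b},
$$
where the $\mu_{\a\b}$ are finite signed Borel measures and the matrix $(\mu_{\a\b}(A))$ is symmetric
and positive semidefinite for every Borel set $A\subset T^d$. It is a \emph{Sobolev inner product} if
it is positive definite on $\Pi^d$. For $\xi\in\RR^d$ put
$$
   \tau_n(\xi):=\sum_{|\a|=|\b|=n}\xi^{\a+\b}\mu_{\a\b},
$$
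a finite positive measure. The form is \emph{elliptic of order $r$} if, for every $\xi\ne0$, the
measure $\tau_r(\xi)$ has positive mass in the interior $\Omega$ of $T^d$.
\end{defn}

The definition allows integrals over faces and point masses, so it includes the inner products of
\cite{AX}. We chose a weak notion of ellipticity because it makes the lower bound stronger. The
elliptic inner products that we construct have a positive definite coefficient matrix at every point
of $\Omega$.

\section{Main results}

\subsection{Results on the triangle}
For $d=2$ the answers are complete and can be stated with little notation.

\begin{thm}\label{thm:triangle}
Let $\g\in\RR^3$. The operator $L_\g$ has a basis of polynomial eigenfunctions if and only if
$\g_1+\g_2+\g_3\notin\{-3,-4,\ldots\}$ or $\g$ is a permutation of one of
$$
   (-1,-1,-1),\qquad(-2,-1,-1),\qquad(-2,-2,-2).
$$
In these cases there are invariant Sobolev inner products. The least order of an elliptic one is
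$\max_{i<j}(m_i+m_j)$. The least order of an arbitrary one is
$$
   \max\bigl\{\lceil(m_1+m_2+m_3)/2\rceil,\ m_{12},\ m_{13},\ m_{23}\bigr\},
$$
where $m_{ij}=m_i+m_j-1$ if $\g_i,\g_j\le-1$ and at least one of them is an integer, and
$m_{ij}=m_i+m_j$ otherwise.
\end{thm}

This is the case $d=2$ of the theorems in the next subsection. For example, the two least orders
are $4$ and $3$ for $(-2,-2,-2)$, whereas for $(-3,-3,-3)$ no inner product of any kind is invariant.

The simplest new case shows how the construction works. Let $\g_1,\g_2>-1$, $\g_3>-2$ and
$|a|\ne0$, and consider
$$
 \int_{T^2}\Bigl[fg+\frac{f\,\Theta g+g\,\Theta f}{|a|}
   +\l\bigl(x_1\partial_1f\,\partial_1g+x_2\partial_2f\,\partial_2g\bigr)\Bigr]W_{\g+e_3}\,dx .
$$
By \eqref{eq:rec}, the first two terms give a multiple of $u_a(fg)$, so the form is invariant by
Lemma \ref{lem:u}. The form $u_a(fg)$ is indefinite when $\g_3<-1$. However,
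$(\Theta f)^2\le x_1(\partial_1f)^2+x_2(\partial_2f)^2$ on $T^2$, so the whole bracket is a positive
form once $\l>|a|^{-2}$. In general, we shall absorb the indefinite part of each term into invariant
terms with more derivatives, and the edges must be chosen so that this process stops at the right
order.

\subsection{Results on the simplex}

\begin{thm}\label{thm:A}
For $d\ge1$ and $\g\in\RR^{d+1}$ the following are equivalent.
\begin{enumerate}[$(i)$]
\item $\Pi^d$ has a basis of eigenfunctions of $L_\g$.
\item There is a Sobolev inner product whose orthogonal polynomials of degree $n$ satisfy
\eqref{eq:pde}, for all $n$.
\item $\g$ is admissible. That is, either $|\g|+d\notin\{-1,-2,\ldots\}$, or $\g$ is a permutation of
$(-1,\ldots,-1)$ or $(-2,-1,\ldots,-1)$, or $d=2$ and $\g=(-2,-2,-2)$, or $d=1$ and $\g_1,\g_2$ are
negative integers that differ by at most one.
\end{enumerate}
When they hold, a basis of eigenfunctions is given by
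\begin{equation}\label{eq:V}
  V_\k:=\sum_{j=0}^n\frac{(-1)^jD_a^j\,x^\k}{j!\,(2n+|\g|+d-j)_j},\qquad \k\in\NN_0^d,\quad n=|\k|,
\end{equation}
where terms with a zero denominator are omitted.
\end{thm}

In the regular case the eigenvalues in \eqref{eq:pde} are distinct, and \eqref{eq:V} is the usual
monic basis. The $V_\k$ with $|\k|=n$ then span $\CV_n^d$ for every invariant inner product. In the
exceptional case, finitely many pairs of degrees share an eigenvalue, and in each pair the polynomials
of higher degree must be orthogonalized against those of lower degree.

The next theorem gives the inner product.

\begin{thm}\label{thm:B}
Let $\g$ be admissible. An invariant Sobolev inner product that is elliptic of order $r$ exists if and
only if
$$
     r\ge\rho(m)=|m|-\min_im_i .
$$
For such $r$ and all sufficiently large $\l$, one is given by
\begin{equation}\label{eq:ip}
  \la f,g\ra:=\sum_G\l^{|G|}\,u_{a+\nu(G)}\bigl(\partial^Gf\,\partial^Gg\bigr),
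\end{equation}
where the sum is over the graphs with $|G|+\rho\bigl((m-\nu(G))_+\bigr)\le r$. Moreover,
$$
  \la f,g\ra=\int_{T^d}\sum_{|\a|,|\b|\le r}M_{\a\b}\,\partial^\a f\,\partial^\b g\;W_{\g+m}\,dx
$$
for a matrix of polynomials $(M_{\a\b})$ that is positive definite in $\Omega$, and $\la f,f\ra$ lies
between two positive multiples of
\begin{equation}\label{eq:norm}
   \sum_{|G|\le r}\int_{T^d}(\partial^Gf)^2\,W_{\g+(m\vee\nu(G))}\,dx .
\end{equation}
\end{thm}

Now we drop ellipticity. For admissible $\g$, let $r(\g)$ be the least order of an invariant Sobolev
inner product. For $t\in\ZZ_{d+1}$ put $\delta_t:=1$ if $U\subset\{t\}$ and $I\not\subset\{t\}$, and
$\delta_t:=0$ otherwise. Define
$$
  r^*(\g):=\max\Bigl\{\lceil|m|/2\rceil,\ \max_{t\in\ZZ_{d+1}}\bigl(|p|-p_t+\delta_t\bigr)\Bigr\}.
$$

\begin{thm}\label{thm:C}
For every admissible $\g$,
$$
   \lceil|m|/2\rceil\le r(\g)\le r^*(\g)\le\rho(m).
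$$
If $d\le2$ or $|U|\le2$, then $r(\g)=r^*(\g)$.
\end{thm}

For instance, suppose that $\g$ is admissible, that $k$ of its entries are negative integers,
$1\le k\le d$, and that the others exceed $-1$. Then $r(\g)=\max\{\lceil|m|/2\rceil,|m|-k+1\}$.

In the range of \cite{AX}, an optimal inner product has a simple form. Suppose that all $\g_i\ge-1$.
For $F\subset I$ put $E=I\setminus F$, and exclude the case $E=\ZZ_{d+1}$. Choose a graph $G_F$ by
splitting $F$ into pairs and, if one index is left over, joining it to any other index outside $E$.
If there is no such index, then $T_E$ is a vertex and we take $G_F=\emptyset$.

\begin{cor}\label{cor:AX}
Let exactly $k\ge1$ parameters equal $-1$ and let the others exceed $-1$. Then
$r(\g)=\lceil k/2\rceil$. For any $\l_F>0$, this order is attained by the invariant inner product
$$
  \sum_F\l_F\int_{T_{I\setminus F}}\partial^{G_F}f\,\partial^{G_F}g
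     \prod_{i\notin I\setminus F}x_i^{\g_i+\nu_i(G_F)}\,d\omega,
$$
where $d\omega$ is the Lebesgue measure of the face (the unit mass for a vertex).
\end{cor}

On the tetrahedron with $\g=-\one$, for example, the only integral over $T^3$ is that of
$\partial_{12}\partial_{34}f\cdot\partial_{12}\partial_{34}g$, whereas \cite{AX} uses third derivatives.

\begin{rem}
We have not determined $r(\g)$ when $d\ge3$ and $|U|\ge3$, and we do not claim that it equals
$r^*(\g)$ there. The two bounds in Theorem \ref{thm:C} differ by a factor of at most two.
Theorems \ref{thm:A} and \ref{thm:B} need no such restriction.
\end{rem}

\section{Lemmas and proofs of the main results}

\subsection{Lemmas on edge derivatives}\label{sec:lem}
We first note that, for every $q\in\NN_0^{d+1}$,
\begin{equation}\label{eq:rho}
   \rho\bigl((q-e_i-e_j)_+\bigr)\le\rho(q)-1\qquad\text{if $q_i\ge1$ and $j\ne i$.}
\end{equation}
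Indeed, if $q_j\ge1$, each of the sums $|q|-q_t$ decreases. If $q_j=0$, then $\rho(q)=|q|$, and $|q|$
decreases.

For Theorem \ref{thm:C} we need the construction on faces as well. So let $a$ be admissible and fix
$E\subset I$ with $d+1\notin E$. Theorem \ref{thm:B} uses only $E=\emptyset$. Put
$$
   q=q(a):=m-\one_E,\qquad u:=u_{a+q},\qquad w_G:=x^{(\nu(G)-q)_+}.
$$
The entries of $a+q$ are zero on $E$ and positive elsewhere, so $u$ is a probability measure on $T_E$.
A graph $G$ is \emph{allowed} if $\nu_i(G)\le q_i$ for all $i\in E$.

Let $\nu\in\NN_0^{d+1}$ satisfy $\nu_i\le q_i$ on $E$, and let $b=a+\nu$. Then $b_i\in-\NN_0$ on $E$,
$q(b)=(q-\nu)_+$ and $b+q(b)=a+q+(\nu-q)_+$. Hence \eqref{eq:shift} gives, for all $\nu'\in\NN_0^{d+1}$,
\begin{equation}\label{eq:transfer}
   u_{b+q(b)}\bigl(x^{(\nu'-q(b))_+}h\bigr)=C_\nu\,u\bigl(x^{(\nu+\nu'-q)_+}h\bigr),
\end{equation}
where $C_\nu>0$, and $C_\nu=1$ if $\nu\le q$.

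\begin{lem}\label{lem:expand}
There are polynomials $\phi_H$ such that, for all $h\in\Pi^d$,
$$
   u_a(h)=u\Bigl(h+\sum_H\phi_H\,w_H\,\partial^Hh\Bigr),
$$
where the sum is over the allowed graphs with $1\le|H|\le\rho(q)$.
\end{lem}

\begin{proof}
For regular $a$ we use induction on $|q|$, the case $q=0$ being trivial. Choose $i$ with $q_i\ge1$ and
apply \eqref{eq:rec}. If $j\in E$ and $q_j=0$, then $a_j=0$ and the $j$-th term is absent. So every
edge $\{i,j\}$ that occurs is allowed. Apply the induction hypothesis and \eqref{eq:transfer} to each
term. The term $u_{a+e_i}(h)$ produces $u(h)$, together with terms of the required form, since
$\rho(q-e_i)\le\rho(q)$ and $w_H$ divides $x^{(e_i+\nu(H)-q)_+}$. The $j$-th term produces multiples of
$w_{H'}\partial^{H'}h$, where $H'$ consists of $\{i,j\}$ and a possibly empty graph $H$. The graph $H'$
is allowed, and $|H'|\le\rho(q)$ by \eqref{eq:rho}.

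Now let $a=-p$ be exceptional and consider the term $\partial^\k h(0)$ of \eqref{eq:uexc}. We have
$\partial^\k=\partial^G$, where $G$ consists of $\k_i$ copies of $\{i,d+1\}$ for each $i\le d$.
Evaluation at $0$ is $u_b$ for the regular vector $b=(1+|\k|)e_{d+1}$. Here $q_i(b)=q_i-p_i$ for
$i\le d$, $q_{d+1}(b)=0$, and $b+q(b)=a+q+|\k|e_{d+1}$. The regular case and \eqref{eq:shift} give
$$
  \partial^\k h(0)=C\,u\Bigl(x_{d+1}^{|\k|}\Bigl[\partial^Gh
     +\sum_H\phi_H\,x^{(\nu(H)-q(b))_+}\partial^{G+H}h\Bigr]\Bigr),
$$
with $C=1$ for $\k=0$. The graphs $H$ have no edge meeting $E$, and $1\le|H|\le|q(b)|$. Since
$\k_i\le p_i$, the graph $G+H$ is allowed, $|G+H|\le q_1+\cdots+q_d\le\rho(q)$, and $w_{G+H}$ divides
$x_{d+1}^{|\k|}x^{(\nu(H)-q(b))_+}$. The same statements hold for $H=\emptyset$. Summing over $\k$
proves the lemma.
\end{proof}

Fix $r\ge\rho(q)$ and let $\CG$ be the set of allowed graphs with
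$|G|+\rho\bigl((q-\nu(G))_+\bigr)\le r$. The next lemma says that these graphs control all others,
with the correct weights.

\begin{lem}\label{lem:straight}
Let $G$ be allowed and $|G|\le r$. Then $\partial^G$ is a linear combination of operators
$\partial^{G'}$ with $G'\in\CG$, $|G'|=|G|$ and $w_G\le w_{G'}$ on $T^d$.
\end{lem}

\begin{proof}
Write $\nu=\nu(G)$. We use induction on $\Delta:=|(q-\nu)_+|$. If $\Delta=0$, then $G\in\CG$.
Otherwise choose $i$ with $\nu_i<q_i$, and let $O:=\{j:\nu_j>q_j\}$.

Suppose that some edge $\{j,l\}$ of $G$ has both ends in $O$. The identity
$\partial_{jl}=\partial_{ji}+\partial_{il}$ expresses $\partial^G$ through two graphs with degree vectors
$\nu+e_i-e_l$ and $\nu+e_i-e_j$. Both are allowed, and both have smaller $\Delta$ and smaller
$(\nu-q)_+$. The induction hypothesis applies to them.

If there is no such edge, we show that $G\in\CG$. When $O\ne\emptyset$, every edge has an end outside
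$O$, so
$$
   |G|+\Delta\le\sum_{j\notin O}\nu_j+\sum_{j\notin O}(q_j-\nu_j)=\sum_{j\notin O}q_j\le\rho(q)\le r .
$$
When $O=\emptyset$, every edge has an end different from a given $t$, so
$|G|+\sum_{j\ne t}(q_j-\nu_j)\le\sum_{j\ne t}q_j\le r$ for each $t$.
\end{proof}

Let $\CI_E$ be the ideal of $\Pi^d$ generated by $x_i^{m_i}$, $i\in E$; thus $\CI_\emptyset=\{0\}$.
Put
$$
   N_n(f):=\sum_{G\text{ allowed},\ |G|=n}w_G\,(\partial^Gf)^2 .
$$

\begin{prop}\label{prop:construct}
For all sufficiently large $\l$, the invariant form
$$
   B(f,g):=\sum_{G\in\CG}\l^{|G|}u_{a+\nu(G)}(\partial^Gf\,\partial^Gg)
$$
satisfies $B(f,f)=u(Q(f))$, where $Q(f)$ is a quadratic form in the $\partial^\a f$, $|\a|\le r$, with
polynomial coefficients, and, for some $c_1,c_2>0$,
\begin{equation}\label{eq:pointwise}
    c_1\sum_{n=0}^rN_n(f)\le Q(f)\le c_2\sum_{n=0}^rN_n(f)\qquad\text{on }T^d .
\end{equation}
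In particular, $B$ is a Sobolev form of order at most $r$, and $B(f,f)=0$ implies $f\in\CI_E$.
\end{prop}

\begin{proof}
Invariance follows from Lemma \ref{lem:u}. For $G\in\CG$, Lemma \ref{lem:expand} applied to $a+\nu(G)$
and \eqref{eq:transfer} give $u_{a+\nu(G)}((\partial^Gf)^2)=C_G\,u(Q_G)$ with $C_G>0$ and
$$
   Q_G=w_G(\partial^Gf)^2+\sum_H\phi_{G,H}\,w_{G+H}\,\partial^H\bigl[(\partial^Gf)^2\bigr].
$$
Here $G+H$ is allowed and $1\le|H|\le r-|G|$, by the definition of $\CG$. Put
$Q:=\sum_{G\in\CG}\l^{|G|}C_GQ_G$. By the Leibniz rule, the sum over $H$ consists of bounded multiples of
$$
   w_{G+H}\,\partial^{G+H_1}f\;\partial^{G+H_2}f,\qquad H_1+H_2=H .
$$
On $T^d$ we have $w_{G+H}\le(w_{G+H_1}w_{G+H_2})^{1/2}$. This gives the upper bound in
\eqref{eq:pointwise}. At least one of $H_1,H_2$ is nonempty, so the inequality
$2yz\le\ve y^2+\ve^{-1}z^2$ also gives
$$
   Q_G\ge\tfrac12w_G(\partial^Gf)^2-C\sum_{|G|<j\le r}N_j .
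$$
By Lemma \ref{lem:straight} and the Cauchy--Schwarz inequality, $N_n$ is at most a constant times the
sum of $w_G(\partial^Gf)^2$ over $G\in\CG$ with $|G|=n$. Hence there are $c,C>0$, independent of $\l$,
such that
$$
   Q\ge\sum_{n=0}^r\l^n\Bigl(cN_n-C\sum_{n<j\le r}N_j\Bigr)\ge\frac c2\sum_{n=0}^r\l^nN_n
$$
whenever $\l\ge\max\{1,2rC/c\}$. This proves \eqref{eq:pointwise}. The derivatives of $f$ at a point
are arbitrary, so the matrix of $Q$ is positive semidefinite on $T^d$ and $B$ is a Sobolev form.

If $B(f,f)=0$, then $\partial^Gf$ vanishes on $T_E$ for every allowed $G$ with $|G|\le r$, because
$w_G$ does not vanish identically there. This applies to every $\partial^\k$ with $\k$ supported on
$E$ and $\k_i\le m_i-1$, since then $|\k|\le q_E\le\rho(q)$. Thus $f\in\CI_E$.
\end{proof}

Take $E=\emptyset$. Then $q=m$, all graphs are allowed, $u$ is a positive multiple of $W_{\g+m}\,dx$,
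and $w_GW_{\g+m}=W_{\g+(m\vee\nu(G))}$. So Proposition \ref{prop:construct} proves all of Theorem
\ref{thm:B} except the necessity of $r\ge\rho(m)$.

\subsection{Proof of Theorem \ref{thm:A}}
We have just shown that (iii) implies (ii), and (ii) clearly implies (i).

Assume (i) and suppose that $|a|=-N$ with $N\in\NN_0$. Since $\CL_a$ is diagonalizable and
$\CL_a1=0$, the constant $1$ is not in its range. So there is a linear functional $v$ with $v(1)=1$
that vanishes on the range. For $i\in\ZZ_{d+1}$,
$$
   \CL_ax_i^n=n(n-1+a_i)x_i^{n-1}-n(n-1+|a|)x_i^n ,
$$
and hence $(|a|)_n\,v(x_i^n)=(a_i)_n$. Taking $n=N+1$ shows that $a_i\in-\NN_0$ for every $i$.

Let $G$ consist of $\lfloor N/2\rfloor$ copies of one edge $\{i,j\}$. The map $\partial^G$ sends $\Pi^d$
onto itself, so by Lemma \ref{lem:basic}(i) the eigenfunctions of $\CL_{a+\nu(G)}$ also span $\Pi^d$.
As $|a+\nu(G)|\in\{0,-1\}$, the previous paragraph gives $a_i+\lfloor N/2\rfloor\le0$. Since $i$ is
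arbitrary, $a$ is exceptional. This proves (iii).

Finally, write a polynomial of degree $n$ as $f_n+\cdots+f_0$ with $f_j$ homogeneous of degree $j$. By
\eqref{eq:L}, it satisfies \eqref{eq:pde} if and only if
$$
   j(2n+|\g|+d-j)\,f_{n-j}=-D_af_{n-j+1},\qquad 1\le j\le n .
$$
With $f_n=x^\k$ this gives \eqref{eq:V} when no factor on the left vanishes. At most one factor
vanishes, say for $j=j_0$. By (ii) a solution with $f_n=x^\k$ exists, so $D_af_{n-j_0+1}=0$, and we may
take $f_{n-j}=0$ for $j\ge j_0$. \qed

\subsection{Lower bounds and the end of the proof of Theorem \ref{thm:B}}
In this subsection $a\in\RR^{d+1}$ is arbitrary and $B$ is an invariant Sobolev inner product of order
at most $r$.

The polynomial $(x_1\cdots x_{d+1})^{r+1}$ has positive norm, and its derivatives of order at most $r$
vanish on the boundary. So there is a largest $s\le r$ such that $\mu_{\a\a}(\Omega)>0$ for some
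$|\a|=s$. We call $s$ the \emph{interior order} of $B$. By semidefiniteness, $\mu_{\a\b}$ vanishes on
$\Omega$ if $|\a|>s$ or $|\b|>s$. Also, $\tau_s(\xi)(\Omega)>0$ for some $\xi$, because the vectors
$(\xi^\a)_{|\a|=s}$ span the whole space.

By approximation, invariance holds for all smooth $f$ and $g$. It says that $\CP\CL_a=\CL_a^*\CP$,
where $\CP f:=\sum(-1)^{|\b|}\partial^\b(\mu_{\a\b}\,\partial^\a f)$ is a differential operator with
distribution coefficients and $\CL_a^*$ is the formal adjoint. A direct computation gives
$$
   \CL_a^*=\CL_a-2\sum_{i=1}^d(\g_i-|\g|x_i)\partial_i+\text{const}.
$$
On $\RR^d$ the operator $\CP$ has leading symbol $\pm\tau_r$, and on $\Omega$ it has leading symbol
$\pm\tau_s$. Compare the terms of order $2r+1$, respectively $2s+1$, in $\CP\CL_a=\CL_a^*\CP$. We find
that $\tau=\tau_r$ on $\RR^d$, and $\tau=\tau_s$ on $\Omega$, satisfy
\begin{equation}\label{eq:pearson}
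    X\tau=2\sum_{i=1}^d(\g_i-|\g|x_i)\,\xi_i\,\tau
\end{equation}
in the sense of distributions. Here $x\cdot\xi:=\sum_{i=1}^dx_i\xi_i$ and
$$
   X:=\sum_{i=1}^d\Bigl(2x_i(\xi_i-x\cdot\xi)\,\partial_{x_i}-\xi_i(\xi_i-2\,x\cdot\xi)\,\partial_{\xi_i}\Bigr)
$$
is the Hamiltonian vector field of the symbol $\sum_ix_i\xi_i^2-(x\cdot\xi)^2$ of $\CL_a$.

\begin{prop}\label{prop:lower}
The interior order satisfies $s\ge|m|/2$. If $t\in\ZZ_{d+1}$ and $\tau_s(\nabla x_t)(\Omega)>0$, then
$s\ge|m|-m_t$.
\end{prop}

\begin{proof}
The function $W_\g$ satisfies \eqref{eq:pearson} on $\Omega$, so $\s:=\tau_s/W_\g$ satisfies $X\s=0$
there. This is the equation of a Killing tensor on a sphere. The first step is the standard reduction
of such tensors to polynomials (cf.\ \cite{T}), which we include because $\s$ is so far only a
distribution.

\smallskip\noindent{\it Step 1.} For $z\in(0,\infty)^{d+1}$ and $\zeta\in\RR^{d+1}$ put
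$$
   \hat\s(z,\zeta):=|z|^{2s}\s(x,\xi),\qquad x_i=z_i/|z|,\quad \xi_i=\zeta_i-\zeta_{d+1}.
$$
Let $Y:=\sum_{i=1}^{d+1}(2z_i\zeta_i\partial_{z_i}-\zeta_i^2\partial_{\zeta_i})$ and
$\psi:=2\,z\cdot\zeta/|z|$. One checks that $Y|z|=\psi|z|$, $Yx_i=Xx_i$ and $Y\xi_i=X\xi_i-\psi\xi_i$.
Since $\s$ is homogeneous of degree $2s$ in $\xi$, it follows that $Y\hat\s=0$.

In the variables $y_i=\sqrt{z_i}$ and $\eta_i=y_i\zeta_i$ we have $Y=\eta\cdot\partial_y$. Write
$K(y,\eta)$ for $\hat\s$ in these variables. It is a polynomial of degree $2s$ in $\eta$. For
$v\in\RR^{d+1}$ we have $[Y,v\cdot\partial_\eta]=-v\cdot\partial_y$, which commutes with $Y$ and with
$v\cdot\partial_\eta$. Therefore
$$
   (\operatorname{ad}Y)^n(v\cdot\partial_\eta)^n=(-1)^nn!\,(v\cdot\partial_y)^n .
$$
For $n=2s+1$ the left side annihilates $K$, because both $Y$ and $(v\cdot\partial_\eta)^n$ do. So $K$ is
a polynomial in $(y,\eta)$. As $\hat\s$ is homogeneous of degree $2s$ in $z$, we get
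$$
   \hat\s=\sum_{\k\in\NN_0^{d+1},\ |\k|=4s}y^\k h_\k(\zeta),
$$
where each $h_\k$ is a homogeneous polynomial of degree $2s$. The equation $YK=0$ gives
$K(y+\eta,\eta)=K(y,\eta)$, that is,
\begin{equation}\label{eq:moebius}
   h_\k(\zeta)=\prod_{j=1}^{d+1}(1+\zeta_j)^{\k_j}\;
      h_\k\Bigl(\frac{\zeta_1}{1+\zeta_1},\ldots,\frac{\zeta_{d+1}}{1+\zeta_{d+1}}\Bigr).
\end{equation}

\smallskip\noindent{\it Step 2.} We claim that $h_\k\ne0$ implies $\k\ge2m$. Fix $i$. Among the $\k$
with $h_\k\ne0$, let $\k^*$ be the least in a lexicographic order that compares the $i$-th entries first.
For suitable $c_j>0$, the term $y^{\k^*}h_{\k^*}$ is the leading one on the curve $y_j=\ve^{c_j}$ as
$\ve\to0$. Since $\hat\s\ge0$, we get $h_{\k^*}\ge0$ on $\RR^{d+1}$. By \eqref{eq:moebius},
$\prod_j(1+\zeta_j)^{\k_j^*}\ge0$ on a dense set, so $\k_i^*$ is even.

Choose $\zeta$ with $h_{\k^*}(\zeta)\ne0$ and let $\xi$ correspond to it. The coefficient of
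$y_i^{\k_i^*}$ in $\hat\s$ is a nonzero homogeneous polynomial in the other $y_j$. So, near some interior
point of the facet $x_i=0$, the density of $\tau_s(\xi)$ on $\Omega$ is comparable to
$x_i^{\g_i+\k_i^*/2}$. This measure is finite, so $a_i+\k_i^*/2>0$. As $\k_i^*/2\in\NN_0$, this means
$\k_i^*\ge2m_i$, and the claim follows.

\smallskip\noindent{\it Step 3.} Some $h_\k$ is nonzero, so $4s=|\k|\ge2|m|$. Next, the vector
$\zeta=\one-e_t$ corresponds to $\xi=-\nabla x_t$. If $\tau_s(\nabla x_t)(\Omega)>0$, then
$h_\k(\zeta)\ne0$ for some $\k$. At this point \eqref{eq:moebius} reads
$h_\k(\zeta)=2^{|\k|-\k_t-2s}h_\k(\zeta)$. Hence $2s=|\k|-\k_t\ge2(|m|-m_t)$.
\end{proof}

If $B$ is elliptic of order $r$, then $s=r$ and the second statement applies to every $t$. So
$r\ge\rho(m)$, and the proof of Theorem \ref{thm:B} is complete. \qed

\subsection{Proof of the lower bounds in Theorem \ref{thm:C}}
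Proposition \ref{prop:lower} gives $r(\g)\ge\lceil|m|/2\rceil$.

Further bounds come from merging variables. In the notation of Lemma \ref{lem:basic}(ii), the form
$B(f(y),g(y))$ is a Sobolev inner product on $T^n$ of order at most $r$, obtained by pushing the measures
forward, and it is invariant for $\CL_b$. For $n=1$, the second statement of Proposition
\ref{prop:lower} applies to both values of $t$. So the interior order of the merged form is at least
$\max\{m(b_1),m(b_2)\}$. In particular,
\begin{equation}\label{eq:merge}
    r\ge m(a_S)\qquad\text{for every nonempty proper subset $S$ of $\ZZ_{d+1}$.}
\end{equation}

\begin{lem}\label{lem:two}
Let $d=2$ and let $a_1,a_2$ be negative non-integers. Then an invariant Sobolev inner product of order at
most $r$ has $r\ge m_1+m_2$.
\end{lem}

\begin{proof}
Suppose that $r\le m_1+m_2-1$. Since $a_i<1-m_i$ for $i=1,2$, we have $m(a_1+a_2)\ge m_1+m_2-1$. So the
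form obtained by merging $x_1$ and $x_2$ has interior order exactly $r$. Its top coefficient is the image
of $\tau_r(1,1)$ under $x\mapsto x_1+x_2$. Hence $\tau_r(1,1)$ has positive mass on $\{0<x_1+x_2<1\}$. It
has no mass on $\Omega$, by Proposition \ref{prop:lower} with $t=3$. So it has mass on one of two open
edges, say on $J=\{x_1=0,\ 0<x_2<1\}$.

Let $\theta(\xi)$ be the restriction of $\tau_r(\xi)$ to $J$. Test \eqref{eq:pearson} against
$\chi(x_1/\ve)\phi(x_2)$, where $\phi\in C_c^\infty(0,1)$, and $\chi\in C_c^\infty(\RR)$ equals $1$ near
$0$. The derivative of $\chi$ enters only through $(x_1/\ve)\chi'(x_1/\ve)$, which is bounded and tends to
$0$ pointwise. Letting $\ve\to0$, we obtain
$$
  \bigl(\xi_1^2\partial_{\xi_1}+2a_1\xi_1\bigr)\theta
  =\xi_2\bigl(2x_2(1-x_2)\partial_{x_2}-\xi_2\partial_{\xi_2}+(4r+2+2|\g|)x_2-2\g_2\bigr)\theta .
$$
Let $n$ be the degree of $\theta\ne0$ in $\xi_1$. The coefficient of $\xi_1^{n+1}$ gives $n+2a_1=0$. But
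$n$ is even, because $\theta(\xi)\ge0$ for all $\xi$. So $a_1$ is an integer, a contradiction.
\end{proof}

Now assume that $d\le2$ or $|U|\le2$. Fix $t$ and let $S:=(I\cup U)\setminus\{t\}$, so that
$p_S=|p|-p_t$ and $|S\cap U|\le2$. We show that $r(\g)\ge p_S+\delta_t$. This is trivial if
$S=\emptyset$.

If $S\ne\emptyset$ and $S\cap U=\emptyset$, then $m(a_S)=p_S+1$. If $|S\cap U|=1$, then $m(a_S)=p_S$
and $\delta_t=0$. In both cases \eqref{eq:merge} suffices. If $|S\cap U|=2$, then $\delta_t=0$. Split
$S$ into $S_1$ and $S_2$, each containing one element of $U$, and merge the variables according to $S_1$,
$S_2$ and the complement of $S$. The numbers $a_{S_j}$ are negative non-integers with
$m(a_{S_j})=p_{S_j}$, so Lemma \ref{lem:two} gives $r(\g)\ge p_S$. Thus $r(\g)\ge r^*(\g)$. \qed

\subsection{Proof of the upper bounds in Theorem \ref{thm:C}}
The inequality $r^*(\g)\le\rho(m)$ follows from $m=p+\one_I$ and $\rho(m)\ge|m|/2$. It remains to prove
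$r(\g)\le r^*(\g)$.

Let $a$ be admissible and let $E\subset I$ be a proper subset of $\ZZ_{d+1}$. Put $F:=I\setminus E$ and
$q:=m-\one_E=p+\one_F$. Let $R(a,E)$ be the least order of an invariant Sobolev form $B$ such that
$B(f,f)=0$ implies $f\in\CI_E$. Then $r(\g)=R(a,\emptyset)$. After a permutation, Proposition
\ref{prop:construct} gives
\begin{equation}\label{eq:base}
   R(a,E)\le\rho(q).
\end{equation}

\begin{lem}\label{lem:step}
Let $i\in F$, $j\notin E$ and $j\ne i$. Then
\begin{equation}\label{eq:T}
  R(a,E)\le\max\{R(a,E\cup\{i\}),\ 1+R(a+e_i+e_j,E)\}.
\end{equation}
If, in addition, $l\in E$ and $p_l\ge1$, then
\begin{equation}\label{eq:N}
  R(a,E)\le\max\{R(a,E\cup\{i\}),\ 1+R(a+e_l+e_i,E),\ 1+R(a+e_l+e_j,E)\}.
\end{equation}
\end{lem}

\begin{proof}
If $B$ is invariant for $\CL_{a+e_i+e_j}$, then $B(\partial_{ij}f,\partial_{ij}g)$ is invariant for
$\CL_a$, by Lemma \ref{lem:basic}(i). We add up the forms suggested by the right sides and examine a
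polynomial $f$ on which the sum vanishes. Use the coordinates $x_t$, $t\ne j$. In these coordinates
$\partial_{tj}=\partial/\partial x_t$, and all ideals below are generated by monomials.

For \eqref{eq:T} we have $f\in\CI_{E\cup\{i\}}$ and $\partial_{ij}f\in\CI_E$. A monomial of $f$ outside
$\CI_E$ would be divisible by $x_i$, and its derivative would be a term of $\partial_{ij}f$ outside
$\CI_E$. So $f\in\CI_E$.

For \eqref{eq:N}, let $\CI'$ be the ideal obtained from $\CI_E$ by replacing $m_l$ with $m_l-1\ge1$. We
have $f\in\CI_{E\cup\{i\}}$ and $\partial_{li}f,\partial_{lj}f\in\CI'$. Then
$\partial_{ij}f=\partial_{lj}f-\partial_{li}f\in\CI'$, and the preceding argument gives $f\in\CI'$. A
monomial of $f$ in $\CI'\setminus\CI_E$ would have degree exactly $m_l-1$ in $x_l$, and its derivative
would be a term of $\partial_{lj}f$ outside $\CI'$. So $f\in\CI_E$.
\end{proof}

Extend the definition of $\delta_t$ by setting $\delta_t=1$ if $U\subset\{t\}$ and $F\not\subset\{t\}$,
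and $\delta_t=0$ otherwise. Put $\pi_t:=|p|-p_t+\delta_t$ and $\pi:=\max_t\pi_t$. Since $p_t\ge1$ for
$t\in U$,
\begin{equation}\label{eq:pi}
   \rho(p)\le\pi\le\rho(p)+1,\qquad\text{and}\qquad
   \pi\le|p|\ \text{ if $U\ne\emptyset$ or $F=\emptyset$.}
\end{equation}
We prove by induction on $|q|$ that
\begin{equation}\label{eq:claim}
    R(a,E)\le\max\{\lceil|q|/2\rceil,\ \pi\}.
\end{equation}
For $E=\emptyset$ this is the desired bound.

\medskip\noindent{\it Case 1. $F=\emptyset$, or $|F|=1$ and $U=\emptyset$.} Here $\pi=\rho(q)$, and
\eqref{eq:base} applies.

\medskip
In the other cases we use Lemma \ref{lem:step}. Replacing $E$ by $E\cup\{i\}$ decreases $|q|$ and does
not increase $\pi$, so the first term in \eqref{eq:T} or \eqref{eq:N} is bounded by the induction
hypothesis. Let primes refer to the shifted parameter vector in any of the other terms. We shall always
have $|q'|=|q|-2$. So it is enough to show that $\pi'\le\pi-1$ or $\pi'\le\lceil|q'|/2\rceil$.

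\medskip\noindent{\it Case 2. $F\ne\emptyset$ and $p_U\ge2$.} Use \eqref{eq:T} with $i\in F$ and
$j\in U$. By \eqref{eq:rho}, $\rho(p')\le\rho(p)-1\le\pi-1$, which bounds $\pi_t'$ when $\delta_t'=0$.
Suppose that $\delta_t'=1$. Since $U'\ne\emptyset$, we have $U'=\{t\}$ and $\pi_t'\le|p'|$. If $p'$ has a
zero entry, then $|p'|=\rho(p')\le\pi-1$. If not, then $t=j$, $U=\{j\}$, $\delta_j=1$ and
$p_i'=p_i-1$, so $\pi_j'=\pi_j-1$.

\medskip\noindent{\it Case 3. $F=\{i\}$ and $p_U=1$.} Then $U=\{j\}$ for some $j$, and $\pi=\pi_j=|p|$.
Use \eqref{eq:T}. If $p_i\ge1$, then $\pi'\le|p'|+1=|p|-1$. If $p_i=0$, then $F'=\emptyset$ and
$\pi'\le|p'|=|p|-1$.

\medskip\noindent{\it Case 4. $|F|\ge2$, $p_U\le1$, and $p_l\ge1$ for some $l\in I$.} If $l\in F$, use
\eqref{eq:T} with $j=l$ and $i\in F\setminus\{l\}$. If $l\in E$, use \eqref{eq:N} with distinct
$i,j\in F$. In each shifted vector $p_l$ has decreased and $U'=U$. If $U=\emptyset$, then
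$\pi=\rho(p)+1$, while $\pi'\le\rho(p')+1\le\rho(p)$ by \eqref{eq:rho}. If $p_U=1$, then $\pi=|p|$, while
$\pi'\le|p'|\le|p|-1$ by \eqref{eq:pi}.

\medskip\noindent{\it Case 5. $|F|\ge2$, $p_U\le1$ and $p_I=0$.} Use \eqref{eq:T} with distinct
$i,j\in F$. By \eqref{eq:pi}, $\pi'\le1$, and $\pi'=0$ if $q'=0$. So $\pi'\le\lceil|q'|/2\rceil$.

\medskip
These cases are exhaustive, so \eqref{eq:claim} holds. This completes the proof of Theorem
\ref{thm:C}. \qed

\subsection{Proof of Corollary \ref{cor:AX}}
Here $m=\one_I$, $p=0$ and $U=\emptyset$, so Theorem \ref{thm:C} gives $r(\g)=\lceil k/2\rceil$.

The term indexed by $F$ has order at most $\lceil|F|/2\rceil$. It is a positive multiple of
$u_{a+\nu(G_F)}(\partial^{G_F}f\,\partial^{G_F}g)$, and so it is invariant by Lemma \ref{lem:u}. The only
exception is a vertex term $f(v)g(v)$ in the case $a=0$, which is invariant because $\CL_0f$ vanishes at
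the vertices.

Suppose that $f$ has norm zero. We show by induction on $|F|$ that $f=0$ on $T_{I\setminus F}$; the case
$F=I$ then gives $f=0$. If $G_F=\emptyset$, this is immediate. Otherwise, by the induction hypothesis,
the restriction of $f$ to $T_{I\setminus F}$ is divisible by $\prod_{i\in F}x_i$. All derivatives in
$G_F$ are tangent to this face. The operator $\partial_{ij}$ is injective on the multiples of $x_i$, and
it preserves divisibility by the variables other than $x_i$ and $x_j$. Applying the edges of the pairs
first and the leftover edge last, we see that $\partial^{G_F}$ is injective on the multiples of
$\prod_{i\in F}x_i$. Since $\partial^{G_F}f$ vanishes on the face, so does $f$. \qed

\end{document}
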